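\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Adjoint Selmer groups and positive weight]{Adjoint Selmer groups and the Bloch--Kato conjecture in positive weight}
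\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an irreducible geometric $p$-adic Galois representation of positive weight, over any number field. From a single non-zero Bloch--Kato Selmer class of $V$, we construct a geometric representation of $\Gal(\overline{\Q}/\Q)$ whose trace has an infinite-dimensional space of first-order geometric deformations. For pure representations, the Bloch--Kato vanishing conjecture in positive weight is therefore equivalent to a finiteness statement about adjoint Selmer groups. This statement implies Jannsen's vanishing conjecture for twists $r>i+1$ and the weak Leopoldt conjecture, and it follows from the semisimplicity of Frobenius in geometric representations. We do not prove the finiteness statement itself.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Context.} Let $F$ be a number field and let $V$ be an irreducible $p$-adic representation of $G_F$ which is geometric, meaning unramified almost everywhere and de Rham above $p$. The conjectures of Bloch--Kato and Fontaine--Perrin-Riou \cite{BK,FPR} predict that
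\[ H^1_g(F,V)=0 \quad\text{if $V$ has weight } w(V)\geq 0. \]
Here $H^1_g(F,V)$ classifies geometric extensions of the trivial representation by $V$. It contains the Selmer group $H^1_f(F,V)$.

The adjoint case, which has weight $0$, can be approached by deformation theory. Following Kisin \cite{Kis} and Allen \cite{All}, Newton and Thorne \cite{NT} proved that the adjoint Selmer group of an automorphic Galois representation of unitary type vanishes, under a mild condition on its image. Thorne \cite{Tho} weakened this condition, and A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW} have recently treated representations that are not self-dual. The patching argument of \cite{NT} is really about traces: it shows that a pseudodeformation ring has no tangent vectors at a point of characteristic $0$.

This property makes sense for reducible representations as well. For a geometric representation $\rho$ of $G_F$, put
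\[ T(\rho)=\bigl\{\, g\mapsto \tr\bigl(c(g)\rho(g)\bigr) \;:\; c\in H^1_g(F,\ad\rho) \,\bigr\}. \]
This is the space of first-order variations of $\tr\rho$ along geometric deformations of $\rho$. If $\rho$ is irreducible, it is isomorphic to $H^1_g(F,\ad\rho)$. If $\rho$ is reducible, then $H^1_g(F,\ad\rho)$ is often non-zero, but one still expects that $T(\rho)=0$. The purpose of this paper is to show that this expectation contains the whole of the vanishing conjecture in positive weight.

\textbf{Our results.} We define $w(V)$ to be twice the average Hodge--Tate weight of $V$. This is the usual weight when $V$ is pure. Our main theorem is as follows.

\begin{introthm}\label{thm:A}
Let $F$ be a number field, let $p$ be a prime, and let $V$ be an irreducible geometric $p$-adic representation of $G_F$ with $w(V)>0$. Suppose that $H^1_g(F,V)\neq 0$. Then there is a geometric representation $\rho$ of $G_\Q$ such that $T(\rho)$ is infinite-dimensional. The irreducible constituents of $\rho$ are Tate twists of constituents of tensor powers of $\Ind_{G_F}^{G_\Q}V$.
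\end{introthm}

There is no hypothesis of automorphy, self-duality, regularity or purity, and none on the residual representation. When $F=\Q$, $\dim V=n$, and the Hodge--Tate weights of $V$ have sum $a$, the semisimplification of $\rho$ is
\[ \rho_V=\Sym^n(V\oplus 1)\otimes(1\oplus\epsilon\oplus\dots\oplus\epsilon^{a-1}), \]
where $\epsilon$ is the cyclotomic character. The Selmer group of $V$ is thus controlled by the deformations of one explicit pseudocharacter; see Theorem \ref{thm:ring}.

For pure representations there is a converse.

\begin{introthm}\label{thm:B}
Let $\cT$ be a class of pure, irreducible, geometric representations of $G_\Q$ which contains $\epsilon$ and is closed under taking duals and constituents of tensor products. The following are equivalent:
\begin{enumerate}
\item $H^1_g(\Q,V)=0$ for every $V\in\cT$ of positive weight.
\item $T(\rho)$ is finite-dimensional for every geometric representation $\rho$ of $G_\Q$ with constituents in $\cT$.
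\end{enumerate}
If $H^1_g(\Q,V)=0$ for every $V\in\cT$ of non-negative weight, then all of these spaces $T(\rho)$ are zero.
\end{introthm}

These theorems are reductions, and they fall short of the conjecture itself: \emph{we do not prove that any new Selmer group vanishes}. The representation $\rho_V$ is reducible and usually has repeated Hodge--Tate weights, so the results of \cite{NT,Tho,AHTW} do not apply to it. Note that $T(\rho)$ is finite-dimensional for elementary reasons when $\rho$ is pure. All of the difficulty in condition (2) lies in representations of mixed weight.

The link between extensions and deformations of reducible pseudocharacters goes back to Ribet \cite{Rib}. Bella\"iche and Chenevier \cite{BC,Bel} showed that, at a multiplicity-free point, the deformations which leave the reducible locus come from cycles of extension classes. For $V=\epsilon^{-1}$ such a cycle can be closed using a Kummer class, and there is one Kummer class for each prime. This case of Theorem \ref{thm:A} is a characteristic $0$ form of level raising at an Eisenstein point (compare \cite{WWE2}).

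For general $V$ there need not be any extension in the opposite direction. Our observation is that the cycle only has to be closed \emph{locally}, at auxiliary primes. The product of the Frobenius eigenvalues on $V$ is an eigenvalue on $\Sym^nV$, even when $\det V$ is not a constituent of $\Sym^nV$. Over $\Q$ this product is a root of unity times a power of $\epsilon$, and the exponent is negative precisely when $w(V)>0$. This yields infinitely many primes at which $\rho$ satisfies a level raising condition exactly, rather than modulo a power of $p$. We then use Poitou--Tate duality, as in Ramakrishna's method \cite{Ram}, to pass from local classes to global ones.

\textbf{Applications.} Theorem \ref{thm:A} reduces several standard conjectures on the cohomology of varieties to statements of a different kind.

\begin{introthm}\label{thm:C}
Fix a prime $p$, and suppose that one of the following holds:
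\begin{enumerate}
\item[(a)] $T(\rho)$ is finite-dimensional for every geometric $p$-adic representation $\rho$ of $G_\Q$.
\item[(b)] In every geometric $p$-adic representation of $G_\Q$, $\Frob_l$ acts semisimply for a set of primes $l$ of density $1$.
\end{enumerate}
Let $X$ be a smooth projective variety over a number field $F$, let $M=H^i(X_{\overline F},\Q_p)$, and let $S$ be a finite set of places containing those above $p$ and those where $M$ is ramified. Then:
\begin{enumerate}
\item $H^1_f(F,M(m))=0$ for all $m<i/2$.
\item $H^2(G_{F,S},M(r))=0$ for all $r>i+1$, as conjectured by Jannsen \cite{Jan}.
\item The weak Leopoldt conjecture \cite{PR} holds for $M$ over $F(\zeta_{p^\infty})$.
\end{enumerate}
\end{introthm}

\textbf{Organization of this paper.} Section \ref{sec:notation} fixes notation and reduces Theorem \ref{thm:A} to the case $F=\Q$. Section \ref{sec:pseudo} records some properties of the spaces $T(\rho)$. In Section \ref{sec:monodromy} we define $\rho$ and use its monodromy group to construct local deformations at auxiliary primes. These are globalized in Section \ref{sec:raising}, which completes the proof of Theorem \ref{thm:A}. Section \ref{sec:applications} contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}, together with versions of Theorem \ref{thm:A} for pseudodeformation rings and for conjugate self-dual representations.

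\section{Notation and preliminaries}\label{sec:notation}

We fix a prime $p$ and put $E=\overline{\Q}_p$. A representation is a continuous representation on a finite-dimensional $E$-vector space. It has a model over a finite extension of $\Q_p$, and its Galois cohomology is obtained from that of a model by extension of scalars. We write $G_{F,S}$ for the Galois group of the maximal extension of $F$ unramified outside $S$ and the infinite places. For each finite place $v$ we fix a decomposition group, with inertia subgroup $I_v$, and a lift $\Frob_v$ of geometric Frobenius. The residue field has $q_v$ elements. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$, and $\epsilon(\Frob_v)=q_v^{-1}$ for $v\nmid p$.

Geometric representations are stable under subquotients, duals, tensor products, restriction and induction. If $V$ is geometric, and $S$ contains the places above $p$ and those where $V$ is ramified, we put
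\[ H^1_{g,S}(F,V)=\ker\Bigl(H^1(G_{F,S},V)\to\prod_{v\mid p}H^1(F_v,V\otimes_{\Q_p}B_{dR})\Bigr). \]
This space is finite-dimensional. We write $H^1_g(F,V)$ for the union of these spaces over all finite $S$. It consists of the classes of extensions $0\to V\to Y\to E\to 0$ in which $Y$ is geometric.

We say that $V$ is pure of weight $w$ if, for almost all $v$, the eigenvalues of $\Frob_v$ are algebraic numbers with all complex absolute values equal to $q_v^{w/2}$. For any non-zero geometric $V$ we define
\[ w(V)=\frac{2}{[F:\Q]\dim V}\sum_{\tau:F\to E}\ \sum_{h\in\mathrm{HT}_\tau(V)}h. \]
This number is unchanged by restriction, by induction, and by conjugation by $G_\Q$.

\begin{lemma}\label{lem:weights}
Let $V$ be a non-zero geometric representation of $G_F$.
\begin{enumerate}
\item If $F=\Q$, then $a=\frac12w(V)\dim V$ is an integer and $\epsilon^a\det V$ has finite order.
\item If $V$ is pure of weight $w$, then $w(V)=w$.
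\item If $V$ is irreducible and $H^1_g(F,V)\neq0$, then $\Ind_{G_F}^{G_\Q}V$ has an irreducible constituent $V'$ with $w(V')=w(V)$ and $H^1_g(\Q,V')\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $a$ is the sum of the Hodge--Tate weights. The character $\epsilon^a\det V$ is geometric of Hodge--Tate weight $0$, so it has finite order by class field theory. For (2), we induce to $G_\Q$, which preserves purity, and apply (1).

For (3), let $L/\Q$ be a finite Galois extension containing $F$. By Clifford theory, $V|_{G_L}$ is a direct sum of conjugates of an irreducible representation $V_0$. The same is then true of $(\Ind_{G_F}^{G_\Q}V)|_{G_L}$. Hence $\Ind_{G_F}^{G_\Q}V$ is semisimple, and each of its constituents has weight $w(V_0)=w(V)$. If $Y$ is a non-split geometric extension of $E$ by $V$, then the corresponding class under Shapiro's lemma is represented by a subrepresentation of $\Ind_{G_F}^{G_\Q}Y$. It is therefore a non-zero element of $H^1_g(\Q,\Ind_{G_F}^{G_\Q}V)$, and its projection to some constituent is non-zero.
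\end{proof}

\section{Pseudocharacters}\label{sec:pseudo}

Let $E[\delta]$ denote the ring of dual numbers, and let $\rho:G_F\to\GL_m(E)$ be a representation. A cocycle $c:G_F\to\ad\rho$ defines a lifting $\rho_c=(1+\delta c)\rho$ over $E[\delta]$. Its pseudocharacter is
\[ \tr\rho_c=\tr\rho+\delta\, t_c,\qquad t_c(g)=\tr\bigl(c(g)\rho(g)\bigr). \]
The continuous class function $t_c$ depends linearly on $c$, and only on its cohomology class. Viewed over $E$, $\rho_c$ is an extension of $\rho$ by itself. If $\rho$ is geometric, then $\rho_c$ is geometric if and only if the class of $c$ lies in $H^1_g(F,\ad\rho)$.

\begin{defn}
If $\rho$ is geometric, we write $T_S(\rho)$ and $T(\rho)$ for the images of $H^1_{g,S}(F,\ad\rho)$ and $H^1_g(F,\ad\rho)$ under the map $c\mapsto t_c$.
\end{defn}

The first part of the next lemma is well known (see \cite{Car}).

\begin{lemma}\label{lem:trace}
\begin{enumerate}
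\item If $\rho$ is irreducible and $t_c=0$, then $c$ is a coboundary.
\item If $g\in G_F$ acts semisimply on the $E$-vector space underlying $\rho_c$, then $t_c(g)=0$.
\item If $\sigma\in\ker\rho$, then $c(\sigma)$ depends only on the class of $c$, and
\[ t_c(\sigma g)-t_c(g)=\tr\bigl(c(\sigma)\rho(g)\bigr)\quad\text{for all } g\in G_F. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend $\rho$, $\rho_c$ and $t_c$ linearly to $E[G_F]$. If $\rho(x)=0$, then $\rho_c(x)=\delta X$ for a matrix $X$ with $\tr(X\rho(g))=t_c(xg)=0$ for all $g$. Burnside's theorem gives $X=0$. Thus $\rho_c$ factors through $M_m(E)$, and is given by a derivation of this algebra. Every such derivation is inner.

In the situation of (2), the extension $\rho_c$ has a $g$-equivariant splitting. Hence $c(g)=\rho(g)X\rho(g)^{-1}-X$ for some $X$, and $t_c(g)=0$.

For (3), note that coboundaries vanish on $\ker\rho$ and that $c(\sigma g)=c(\sigma)+c(g)$.
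\end{proof}

\section{A result about monodromy groups}\label{sec:monodromy}

In this section and the next, we fix the following data:
\begin{itemize}
\item An irreducible geometric representation $V$ of $G_\Q$, of dimension $n$, with $w(V)>0$. We put $a=\frac12nw(V)$, a positive integer.
\item A non-split geometric extension $0\to V\to Y\to E\to0$.
\item The extension $0\to E(1)\to K\to E\to0$ attached by Kummer theory to a prime number different from $p$. It is non-split, geometric, and crystalline at $p$.
\item A finite set $S$ of primes, containing $p$, outside which $Y$ and $K$ are unramified.
\end{itemize}
We define
\[ \rho=\Sym^nY\otimes\Sym^{a-1}K. \]
This is a geometric representation of $G_{\Q,S}$, with semisimplification $\rho_V$.

Let $H\subset\GL(Y)\times\GL(K)$ be the Zariski closure of the image of $G_\Q$, and let $G$ be the image of $H$ in $\GL(V)\times\GL(E(1))$. The group $G$ has a faithful semisimple representation, so $G^\circ$ is reductive and every algebraic representation of $G$ is semisimple. We regard $\rho$ and $\epsilon$ as algebraic representations of $H$. Let $U=\ker(H\to G)$. It embeds in $V\oplus E(1)$: an element is sent to the pair of vectors by which it translates the lifts of $1\in E$ to $Y$ and to $K$.

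\begin{lemma}\label{lem:U}
We have $U=V\oplus E(1)$. In particular, $H^\circ$ is the inverse image of $G^\circ$.
\end{lemma}

\begin{proof}
A closed subgroup of a vector group in characteristic $0$ is a linear subspace. Since $U$ is normal in $H$, it is a subrepresentation of $V\oplus E(1)$. The two summands are irreducible, and they are not isomorphic because $w(V)>0$ and $w(E(1))=-2$. It therefore suffices to show that both projections of $U$ are non-zero. If the projection to $V$ were zero, then $H$ would act on $Y$ through $G$, and $Y$ would be split. The same argument applies to $K$.
\end{proof}

\begin{defn}
A prime $l\notin S$ is \emph{admissible} if the image of $\Frob_l$ in $G$ lies in $G^\circ$, is semisimple, and does not have $1$ as an eigenvalue on $V\oplus E(1)$.
\end{defn}

\begin{lemma}\label{lem:primes}
There are infinitely many admissible primes.
\end{lemma}

\begin{proof}
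Let $Z$ be the identity component of the centre of $G^\circ$. It is a torus and is normal in $G$, so $V^Z$ is either $0$ or $V$. If $Z$ acted trivially on $V$, then $\det V$ would be trivial on $G^\circ=Z\cdot[G^\circ,G^\circ]$, and so would have finite order. This contradicts Lemma \ref{lem:weights}(1), because $a\neq0$. Hence $V^Z=0$, and similarly $E(1)^Z=0$.

It follows that $\det(g-1\mid V\oplus E(1))$ does not vanish identically on $G^\circ$. The regular semisimple elements of $G^\circ$ at which it is non-zero form a non-empty Zariski open subset of $G$, stable under conjugation. The inverse image of this subset in $G_{\Q,S}$ is open and non-empty, and we apply the Chebotarev density theorem.
\end{proof}

\begin{proposition}\label{prop:N}
Let $l$ be an admissible prime, and let $\phi\in H^\circ$ be the image of $\Frob_l$. There is an element $N_l\in\ad\rho$ with the following properties:
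\begin{enumerate}
\item $\rho(\phi)N_l\rho(\phi)^{-1}=\epsilon(\phi)N_l$.
\item The function $f_l(h)=\tr(N_l\rho(h))$ on $H$ does not vanish identically on $U$.
\item For all $h\in H$, we have $f_l(\phi h)=\epsilon(\phi)^{-1}f_l(h)$ and $f_l(h\phi)=f_l(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $1$ is not an eigenvalue of $\phi$ on $V\oplus E(1)$, there are unique $\phi$-invariant lifts $y\in Y$ and $k_0\in K$ of $1\in E$. Choose a basis $v_1,\dots,v_n$ of $V$ consisting of eigenvectors of $\phi$, and a basis vector $k_1$ of $E(1)$. The monomials in these vectors give a basis of $\rho$ consisting of eigenvectors of $\phi$. Consider the two basis elements
\[ x=y^n\otimes k_0^{a-1},\qquad x'=v_1v_2\cdots v_n\otimes k_1^{a-1}. \]
The first is fixed by $\phi$. The character $\epsilon^a\det V$ of $G$ has finite order, so it is trivial on $G^\circ$. Thus $\phi$ acts on $x'$ by
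\[ \det(\phi\mid V)\,\epsilon(\phi)^{a-1}=\epsilon(\phi)^{-1}. \]
Let $N_l$ send $x'$ to $x$ and every other basis element to $0$. Then (1) holds. Moreover, $f_l(h)$ is the coefficient of $x'$ in $\rho(h)x$, which gives (3).

By Lemma \ref{lem:U}, there is $u\in U$ with $uy=y+v_1+\dots+v_n$ and $uk_0=k_0+k_1$. Then
\[ \rho(u)x=(y+v_1+\dots+v_n)^n\otimes(k_0+k_1)^{a-1}, \]
so $f_l(u)=n!$. This proves (2).
\end{proof}

\section{Level raising}\label{sec:raising}

We keep the data of Section \ref{sec:monodromy}. Put $W=\ad\rho$, which we identify with its dual by the trace pairing, and let $d=\dim H^1(G_{\Q,S},W(1))$.

For each prime $l\notin S$, fix a surjection $\theta_l:I_l\to\Z_p$. It satisfies $\theta_l(\Frob_l\,\sigma\,\Frob_l^{-1})=\epsilon(\Frob_l)\theta_l(\sigma)$. Inflation--restriction gives an isomorphism
\[ H^1(\Q_l,W)/H^1_{ur}(\Q_l,W)\cong\Hom(I_l,W)^{\Frob_l}. \]
If $l$ is admissible, then Proposition \ref{prop:N}(1) says that the homomorphism $\theta_lN_l$ belongs to the right-hand side.

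\begin{proposition}\label{prop:global}
Let $Q$ be a finite set of admissible primes. There is a subspace $\cH_Q\subset H^1_{g,S\cup Q}(\Q,W)$, of dimension at least $|Q|-d$, with the following property: for each non-zero $c\in\cH_Q$, there exist $l\in Q$ and $z\in E^\times$ such that $c|_{I_l}=z\,\theta_lN_l$.
\end{proposition}

\begin{proof}
Poitou--Tate duality (see \cite[Theorem 1.7.3]{Rub}) gives an exact sequence
\begin{multline*}
H^1(G_{\Q,S\cup Q},W)\longrightarrow\bigoplus_{v\in S}H^1(\Q_v,W)\ \oplus\ \bigoplus_{l\in Q}\frac{H^1(\Q_l,W)}{H^1_{ur}(\Q_l,W)}\\ \longrightarrow H^1(G_{\Q,S},W(1))^\vee .
\end{multline*}
The infinite place does not contribute, as the coefficients have characteristic $0$. Embed $E^Q$ in the middle term by sending $(z_l)_{l\in Q}$ to the element with component $0$ at each $v\in S$ and component $z_l\theta_lN_l$ at each $l\in Q$. The kernel of the second map on $E^Q$ has dimension at least $|Q|-d$. Choose a linear lift of this kernel to $H^1(G_{\Q,S\cup Q},W)$, and let $\cH_Q$ be its image. The classes in $\cH_Q$ are trivial at $p$, so they lie in $H^1_{g,S\cup Q}(\Q,W)$.
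\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ be a finite set of admissible primes. Then
\[ \dim T_{S\cup Q}(\rho)\geq|Q|-d. \]
In particular, $T(\rho)$ is infinite-dimensional.
\end{theorem}

\begin{proof}
We show that $c\mapsto t_c$ is injective on $\cH_Q$. Let $c\in\cH_Q$ be non-zero, and choose $l$ and $z$ as in Proposition \ref{prop:global}. Choose $\sigma\in I_l$ with $\theta_l(\sigma)\neq0$. Since $\rho$ is unramified at $l$, Lemma \ref{lem:trace}(3) gives
\begin{equation}\label{eqn:difference}
t_c(\sigma g)-t_c(g)=z\,\theta_l(\sigma)f_l(g)\qquad(g\in G_\Q).
\end{equation}
By Proposition \ref{prop:N}(2), $f_l$ is a non-zero regular function on $H$. The image of $G_\Q$ is Zariski dense in $H$, so the right-hand side is non-zero for some $g$. Therefore $t_c\neq0$. The last assertion follows from Lemma \ref{lem:primes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
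By Lemma \ref{lem:weights}(3), we may replace $V$ by a constituent of its induction and assume that $F=\Q$. A non-zero class in $H^1_g(\Q,V)$ provides the extension $Y$, and we apply Theorem \ref{thm:main}.
\end{proof}

\section{Applications}\label{sec:applications}

We begin with the converse statement, for which we need weight filtrations.

\begin{lemma}\label{lem:filtration}
Let $\cT$ be as in Theorem \ref{thm:B}, and suppose that condition (1) of that theorem holds. For a geometric representation $M$ with constituents in $\cT$, let $M_{\leq w}$ be the largest subrepresentation whose constituents all have weight at most $w$. Then the constituents of $M/M_{\leq w}$ have weight greater than $w$, and the functor $M\mapsto M_{\leq w}$ is exact.
\end{lemma}

\begin{proof}
Let $A,B\in\cT$ with $w(B)>w(A)$. The representation $\Hom(A,B)$ is semisimple, being a tensor product of semisimple representations in characteristic $0$. By purity, its constituents are members of $\cT$ of weight $w(B)-w(A)>0$. Hence every geometric extension $0\to B\to C\to A\to0$ splits.

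We can therefore interchange adjacent terms in a composition series of $M$ until the weights are non-decreasing from bottom to top. This proves the first assertion, and shows that $\dim M_{\leq w}$ is additive in short exact sequences. Since the functor is left exact, it is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:A} shows that (2) implies (1). Suppose that (1) holds, and let $\rho$ be geometric with constituents in $\cT$. Write $\gr_w$ for the graded pieces of the filtration of Lemma \ref{lem:filtration}.

If $c\in H^1_g(\Q,\ad\rho)$, then the filtration of $\rho_c$ is stable under $\delta$. Applying $\gr_w$ to the sequence $0\to\rho\to\rho_c\to\rho\to0$ shows that $\gr_w\rho_c$ is free over $E[\delta]$, and is a geometric deformation of $\gr_w\rho$. Taking traces, we find that
\[ T(\rho)\subset\sum_wT(\gr_w\rho). \]
The representation $\ad\gr_w\rho$ is pure of weight $0$. There is thus a finite set $S$ such that, for $l\notin S$, it is unramified at $l$ and $\epsilon(\Frob_l)$ is not one of its Frobenius eigenvalues. Every cohomology class is unramified at such a prime. So $H^1_g(\Q,\ad\gr_w\rho)=H^1_{g,S}(\Q,\ad\gr_w\rho)$, which is finite-dimensional. This proves (2).

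If the Selmer groups of weight $0$ also vanish, then each $\gr_w\rho$ is semisimple. In this case $\ad\gr_w\rho$ is a direct sum of members of $\cT$ of weight $0$, and $T(\gr_w\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose first that (b) holds. Applying it to $\rho_c$ and using Lemma \ref{lem:trace}(2), we see that each $t_c\in T(\rho)$ vanishes at $\Frob_l$ for a set of primes of density $1$. By the Chebotarev density theorem, $t_c=0$. Thus (b) implies (a).

Assume (a). By Theorem \ref{thm:A}, $H^1_g(F,V)=0$ for every irreducible geometric $V$ of positive weight. The same then holds for any geometric $V$ whose constituents have positive weight, by induction on the length. Indeed, if a geometric extension of $E$ by $V$ splits modulo a subrepresentation $V'$, then it contains a geometric extension of $E$ by $V'$. The representation $M(m)$ is geometric and pure of weight $i-2m$. After extending scalars to $E$ and using Lemma \ref{lem:weights}(2), we obtain
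\begin{equation}\label{eqn:vanishing}
H^1_g(F,M(m))=0\qquad(m<i/2).
\end{equation}
This proves (1).

Let $r>i+1$ and put $m=i+1-r<0$. Poincar\'e duality and the hard Lefschetz theorem give $M(r)^\vee(1)\cong M(m)$. By Poitou--Tate duality, the kernel of
\[ H^2(G_{F,S},M(r))\to\bigoplus_{v\in S}H^2(F_v,M(r))\cong\bigoplus_{v\in S}H^0(F_v,M(m))^\vee \]
is dual to the space of classes in $H^1(G_{F,S},M(m))$ which are trivial at every $v\in S$. This space is zero by (\ref{eqn:vanishing}). The target is zero as well. If $v\mid p$, this is because the Hodge--Tate weights of $M(m)$ are positive. If $v\nmid p$, then de Jong's alterations \cite{dJ} and the weight spectral sequence \cite{RZ} show that the eigenvalues of $\Frob_v$ on $M$ are Weil numbers of non-negative weight, so none of them equals $q_v^m$. This proves (2).

For (3), let $F'=F(\zeta_{2p})$, let $\Gamma=\Gal(F(\zeta_{p^\infty})/F')\cong\Z_p$, and let $M^\circ\subset M$ be a stable lattice. The weak Leopoldt conjecture is equivalent to the assertion that the finitely generated $\Z_p[[\Gamma]]$-module $H^2_{\mathrm{Iw}}(M^\circ)$ is torsion \cite[\S1.3]{PR}. This assertion is unchanged by Tate twists. Since $G_{F',S}$ has $p$-cohomological dimension at most $2$, the module of $\Gamma$-coinvariants of $H^2_{\mathrm{Iw}}(M^\circ(r))$ is $H^2(G_{F',S},M^\circ(r))$. This is finite for $r>i+1$, by (2) applied over $F'$. A finitely generated $\Z_p[[\Gamma]]$-module with finite coinvariants is torsion.
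\end{proof}

Next we state the result in terms of the rings used in \cite{NT}. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$. Given a residual group determinant $\overline D$ of $G_{\Q,S}$ and integers $h\leq h'$, let $R^{[h,h']}_{\overline D,S}$ be the $\cO$-algebra of Wake and Wang-Erickson \cite[Theorem 2.5.5]{WWE}. It represents the deformations of $\overline D$ which admit a Cayley--Hamilton representation whose finite quotients are, at $p$, subquotients of lattices in semistable representations with Hodge--Tate weights in $[h,h']$.

\begin{theorem}\label{thm:ring}
Let $V$ be an irreducible geometric representation of $G_\Q$ of positive weight, which is semistable at $p$ and defined over $\cO$. Let $\overline D$ be the residual determinant of $\rho_V$, and let $[h,h']$ contain the Hodge--Tate weights of $\rho_V$. For $S$ sufficiently large, let $\q_S$ be the kernel of the map $R^{[h,h']}_{\overline D,S}\to\cO$ determined by $\rho_V$. If the $\cO$-rank of $\q_S/\q_S^2$ is bounded independently of $S$, then $H^1_g(\Q,V)=0$.
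\end{theorem}

\begin{proof}
Suppose that $H^1_g(\Q,V)\neq0$. We can choose $Y$, and hence $\rho$, to be defined over $\cO$. The space $T_S(\rho)$ is then spanned by functions $t_c$ for which the cocycle $c$ has entries in $\cO$.

For such a cocycle, $\rho_c$ is de Rham at $p$ and is a successive extension of semistable representations. It is therefore semistable. Indeed, it is potentially semistable by the $p$-adic monodromy theorem \cite{Ber}, and the action of inertia on its Weil--Deligne representation is both finite and unipotent. Thus $\rho_c$, with its Cayley--Hamilton algebra of matrices over $\cO[\delta]$, defines a homomorphism $R^{[h,h']}_{\overline D,S}\to\cO[\delta]$ which lifts the point $\rho_V$.

This shows that $T_S(\rho)$ is contained in the image of the linear map from $\Hom_\cO(\q_S/\q_S^2,E)$ to functions on $G_{\Q,S}$ which differentiates the universal trace. By Theorem \ref{thm:main}, the rank of $\q_S/\q_S^2$ is unbounded.
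\end{proof}

Finally, we show that it would be enough to control conjugate self-dual deformations over a single CM field.

\begin{theorem}
Let $\rho$ be as in Section \ref{sec:monodromy}, let $L$ be a CM field, and let $m\neq1$ be an integer. For $c\in H^1_g(\Q,\ad\rho)$, put
\[ r_c=(\rho_c\oplus\rho_c^\vee\epsilon^{-m})|_{G_L}, \]
where the dual is taken over $E[\delta]$. Then $r_c$ is geometric, and its conjugate under complex conjugation is isomorphic to $r_c^\vee\epsilon^{-m}$. As $c$ varies, the coefficients of $\delta$ in $\tr r_c$ form an infinite-dimensional space of functions on $G_L$.
\end{theorem}

\begin{proof}
The duality holds because $r_c$ extends to $G_\Q$ and $r_c\cong r_c^\vee\epsilon^{-m}$. The coefficient of $\delta$ in $\tr r_c$ is
\[ s_c(g)=t_c(g)+\epsilon(g)^{-m}t_c(g^{-1}). \]
It suffices to show that $s_c|_{G_L}\neq0$ for each non-zero $c\in\cH_Q$.

Choose $l$ and $z$ as in Proposition \ref{prop:global}, and choose $\sigma\in I_l\cap G_L$ with $\theta_l(\sigma)\neq0$. We apply (\ref{eqn:difference}) to $\sigma$ and to $\sigma^{-1}$. Since $t_c$ is a class function and $\epsilon(\sigma)=1$, this gives
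\[ s_c(\sigma g)-s_c(g)=z\,\theta_l(\sigma)\bigl(f_l(g)-\epsilon(g)^{-m}f_l(g^{-1})\bigr). \]
The Zariski closure of the image of $G_L$ contains $H^\circ$. We must therefore show that the expression in parentheses does not vanish identically on $H^\circ$.

Let $\phi$ be the image of $\Frob_l$, and choose $u\in U$ with $f_l(u)\neq0$. By Proposition \ref{prop:N}(3), the values of this expression at $u$ and at $\phi u$ are
\[ f_l(u)-f_l(u^{-1})\qquad\text{and}\qquad l\,f_l(u)-l^mf_l(u^{-1}). \]
These cannot both be zero, because $m\neq1$.
\end{proof}

\end{document}
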